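\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\DeclareMathOperator{\dom}{DOM}
\DeclareMathOperator{\tdom}{TDOM}
\DeclareMathOperator{\forb}{Forb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{proofclaim}{\noindent\emph{Proof of claim.} }{\hfill$\lozenge$\medskip}

\title{Domatic Partitions Beyond Stars and Double Stars:\\ Forbidden Trees of Diameter up to Six}
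\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The domatic number of a graph is the largest number of pairwise disjoint dominating sets in it. Chuet, Djelloul, La, Pirot and Zaredehabadi proved that it is $\Omega(\delta/\log\delta)$ for graphs of minimum degree $\delta$ that exclude a fixed induced star. They conjectured that it also grows with $\delta$ when a double star is excluded.

We prove the bound $\Omega(\delta/\log\delta)$ under a much weaker hypothesis. It suffices to exclude a rooted tree of depth $3$, together with the graphs obtained from it by adding edges between vertices of odd depth. In particular, the bound holds for graphs of bounded chromatic number that exclude a tree of diameter at most $6$. This fails for diameter $7$.

For depth $2$ we obtain the optimal leading constant, and also the bound $\Omega(\delta/\log\chi)$. Thus double-star-free graphs have domatic number $\Omega(\delta/\log\omega)$. We also determine the optimal bound for $H$-free graphs up to a constant factor that does not depend on $H$.
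\end{abstract}

\section{Introduction}

Let $G$ be a graph of minimum degree $\delta$. A set $X\subseteq V(G)$ is \emph{dominating} if $N[X]=V(G)$, and \emph{total dominating} if every vertex has a neighbour in $X$. The largest numbers of pairwise disjoint sets of these two kinds are the \emph{domatic number} $\dom(G)$ and the \emph{total domatic number} $\tdom(G)$, so $\tdom(G)\le\dom(G)\le\delta+1$. Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} proved that $\dom(G)\ge(1-o(1))\delta/\log\Delta(G)$, while Zelinka~\cite{Zel} showed that large $\delta$ alone does not force large domatic number. Chuet, Djelloul, La, Pirot and Zaredehabadi~\cite{CDLPZ} call a class \emph{DOM-bounded} if, within the class, the domatic number tends to infinity with the minimum degree. Write $\forb(\cF)$ for the class of \emph{$\cF$-free} graphs, those with no induced subgraph in $\cF$. Their main result is the following.

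\begin{thm}[Chuet, Djelloul, La, Pirot, Zaredehabadi, 2026]\label{thm:source}
Let $k\ge2$. Every $K_{1,k+1}$-free graph $G$ of minimum degree $\delta\ge4^{1+k^2}$ satisfies $\dom(G)\ge\floor{\delta/(3\log\delta)}$.
\end{thm}

They also showed that $\forb(H)$ can be DOM-bounded only if $H$ consists of a tree of diameter at most $3$ and some isolated vertices, and conjectured the converse as an analogue of the Gy\'arf\'as--Sumner Conjecture. We extend Theorem~\ref{thm:source} to classes much larger than those of this conjecture, and we strengthen its bound.

\paragraph{Bushes and thickets}
A \emph{relaxed copy} of a rooted tree $T$ in $G$ is a subgraph isomorphic to $T$ such that every other edge of $G$ between its vertices joins two vertices of odd depth (\emph{odd vertices}). For $r\ge2$ and $t\ge1$, an \emph{$(r,t)$-bush} is a relaxed copy of the tree of depth $2$ whose root has $r$ children, each with $t$ children. For $k\ge2$, a \emph{$k$-thicket} is a relaxed copy of the complete $k$-ary tree of depth $3$. A $k$-thicket contains a $(k,k)$-bush, which contains an induced $K_{1,k+1}$. Hence the case $p=1$ of our first theorem already covers star-free graphs.

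\begin{thm}\label{thm:thicket}
For all $k\ge2$ and $p\ge1$ there is $c>0$ with the following property. Let $G$ have minimum degree $\delta\ge2$, and suppose that $V(G)$ has a partition into $p$ parts, none of which contains all the odd vertices of a $k$-thicket of $G$. Then
\[\dom(G)\ge \frac{c\,\delta}{\log\delta}.\]
\end{thm}

For bushes we prove two more precise bounds.

\begin{thm}\label{thm:bush}
For every $\eps\in(0,1)$ there is $C$ such that, for all $r\ge2$ and $t\ge1$, every graph $G$ with minimum degree $\delta\ge1$ and no $(r,t)$-bush satisfies
\[\tdom(G)\ge\floor{\frac{(1-\eps)\,\delta}{r+\log(t\delta)+C}}.\]
\end{thm}

\begin{thm}\label{thm:chi}
For all $r\ge2$ and $t\ge1$ there is $c>0$ such that every graph $G$ with minimum degree $\delta\ge1$ and no $(r,t)$-bush satisfies
\[\dom(G)\ge\frac{c\,\delta}{\log\chi(G)}.\]
\end{thm}

With $(r,t)=(2,k)$, Theorem~\ref{thm:bush} applies to $K_{1,k+1}$-free graphs for all $k$ and $\delta$. In the range of Theorem~\ref{thm:source} it replaces the constant $1/3$ by $1-o(1)$, which is optimal by the graphs of independence number $2$ in~\cite[Section~3]{CDLPZ}. Theorem~\ref{thm:chi} beats the order $\delta/\log\delta$ whenever $\chi(G)=\delta^{o(1)}$. It is tight up to the value of $c$, by Proposition~\ref{prop:blowup}(iii).

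\paragraph{One forbidden graph}
Let $f_H(\delta)$ be the least domatic number of an $H$-free graph of minimum degree at least $\delta$. The case where $H$ is an induced subgraph of $P_4$ is covered by the linear bound for cographs in~\cite{CDLPZ}. For the other candidates we determine $f_H$ up to an absolute constant factor. In particular, the conjecture of~\cite{CDLPZ} holds.

\begin{cor}\label{cor:single}
Let $H$ consist of a tree of diameter at most $3$ and any number of isolated vertices, and suppose that $H$ is not an induced subgraph of $P_4$. Let $h=|V(H)|$, and let $s$ be the second term of the non-increasing degree sequence of $H$.
\begin{enumerate}
\item For all $\delta\ge1$, with implied constants independent of $H$,
\[f_H(\delta)=\Theta\left(1+\frac{\delta}{s+\log(h\delta)}\right).\]
For fixed $H$, we have $f_H(\delta)\ge(1-o(1))\delta/\log\delta$.
\item There is $c_H>0$ such that $\dom(G)\ge c_H\,\delta(G)/\log\omega(G)$ for every $H$-free graph $G$ with an edge.
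\end{enumerate}
\end{cor}

\paragraph{Several forbidden graphs}
A \emph{thorny clique} is a complete graph with pendant vertices attached. An edge is \emph{heavy} if each end has at least two neighbours outside the closed neighbourhood of the other. A connected graph is \emph{thick} if each of its edges is heavy or has an end of degree $1$. For instance, connected triangle-free graphs with no vertex of degree $2$ are thick. For families of thick graphs we obtain a full characterisation.

\begin{cor}\label{cor:family}
If $\cF$ contains both a tree of diameter at most $4$ and a thorny clique, then $\cF$-free graphs have domatic number at least $(1-o(1))\delta/\log\delta$. For every other family $\cF$ of thick graphs, $\forb(\cF)$ is not DOM-bounded.
\end{cor}

When the clique number or the chromatic number is bounded, more is true.

\begin{cor}\label{cor:six}
Let $T$ be a tree and $p\ge2$.
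\begin{enumerate}
\item If $T$ has diameter at most $4$, then $T$-free graphs with $\omega\le p$ have domatic number $\Omega(\delta)$.
\item If $T$ has diameter at most $6$, then $T$-free graphs with $\chi\le p$ have domatic number $\Omega(\delta/\log\delta)$.
\item If $T$ has diameter at least $7$ and no vertex of degree $2$, then the class of $T$-free bipartite graphs is not DOM-bounded.
\end{enumerate}
\end{cor}

Hodor, Illingworth, Micek and Steiner~\cite{HIMS} have recently released a formal proof of the Gy\'arf\'as--Sumner Conjecture, which allows $\chi$ to be replaced by $\omega$ in (ii). So for a tree $T$ with no vertex of degree $2$, the class $\forb(\{T,K_{p+1}\})$ is DOM-bounded exactly when $T$ has diameter at most $6$. None of our numbered statements relies on~\cite{HIMS}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:constr} gives the examples that show tightness. Section~\ref{sec:peel} contains the step shared by all three proofs: we remove a set that takes little from any neighbourhood, and leaves undominated only vertices that a random colouring can serve. Theorems~\ref{thm:bush}, \ref{thm:chi} and~\ref{thm:thicket} are proved in Sections~\ref{sec:bush}, \ref{sec:chi} and~\ref{sec:thicket} respectively. Section~\ref{sec:open} lists what remains open.

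\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $N(X)=\bigcup_{x\in X}N(x)$, and say that $X$ \emph{totally dominates} $U$ if $U\subseteq N(X)$. The \emph{degree} of a family of sets is the largest number of members with a common element. The \emph{trace} of a set $F$ on a set $Z$ is $F\cap Z$. A family \emph{shatters} $Z$ if every subset of $Z$ is the trace of a member, and its \emph{VC-dimension} is the largest size of a shattered set.

We use two facts about a family of VC-dimension at most $d$ and a finite non-empty set $Z$. The family has at most $(|Z|+1)^d$ traces on $Z$~\cite{Sau,She}. For every $\eps>0$, it has an \emph{$\eps$-net} in $Z$ of size bounded in terms of $d$ and $\eps$~\cite{HW}; this is a subset of $Z$ meeting every member that has at least $\eps|Z|$ elements in $Z$. We also use Tur\'an's bound: an $n$-vertex graph with at most $an$ edges has an independent set of size at least $n/(2a+1)$.

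\subsection{Probabilistic tools}
We use the Chernoff--Hoeffding bounds and the Lov\'asz Local Lemma (LLL); see~\cite{AS}. The latter states that finitely many events $B_i$ with a dependency graph can all be avoided if there are $x_i\in[0,1)$ with $\mathbb P[B_i]\le x_i\prod_{j\sim i}(1-x_j)$ for all $i$. In particular this holds if the dependency graph has maximum degree $D$ and all probabilities are at most $1/(e(D+1))$.

The next lemma is the two-phase colouring of~\cite{FHKS}, with a separate family of constraints for each colour.

\begin{lemma}\label{lem:colour}
For every $\eps\in(0,1)$ there is $D_0\ge1$ with the following property. Let $D\ge\max\{D_0,q\}$, and let $\cA_1,\dots,\cA_q$ be families of subsets of a finite set $W$. Suppose that each family has degree at most $D$, and that all members have size at least $(1+\eps)q\log D$. Then there are disjoint sets $Y_1,\dots,Y_q\subseteq W$ such that $Y_i$ meets every member of $\cA_i$.
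\end{lemma}

\begin{proof}
Let $L=\log D$, and shrink all members to size $\ceil{(1+\eps)qL}\le D^2$. Split $[q]$ into groups of size between $\ceil L$ and $2\ceil L$, or use a single group if $q<\ceil L$. Independently place each element of $W$ in one of the sets $W_J$, choosing the group $J$ with probability $|J|/q$. For $i\in J$ and $A\in\cA_i$, the event $|A\cap W_J|<(1+\eps/2)|J|L$ has probability at most $e^{-\eps^2L^2/16}$; it is impossible if there is one group. Each event depends on at most $D^4$ others, so the LLL avoids them all.

Now fix $J$. Shrink each of these sets $A\cap W_J$ to size $\ceil{(1+\eps/2)|J|L}$, and colour $W_J$ uniformly at random with the colours in $J$. A set misses its required colour with probability at most $D^{-1-\eps/2}$, and this event depends on $O(L^3D)$ others. The LLL applies again.
\end{proof}

\section{Constructions with few disjoint dominating sets}\label{sec:constr}

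We start with blow-ups of Zelinka's construction~\cite{Zel}.

\begin{prop}\label{prop:blowup}
For all $m,b\ge1$ there are graphs of minimum degree at least $mb$ of each of the following kinds:
\begin{enumerate}
\item a split graph with $\alpha\le4^m$ and $\dom<4b$;
\item if $b\ge4^m$, a graph with $\alpha\le2$ and $\dom\le3b$;
\item if $b\ge4^m$, a graph with no $(2,1)$-bush, $\chi\le4^m$ and $\dom\le3b$;
\item a graph with $\dom\le b+1$ and no induced double star whose centres both have degree greater than $m$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i)--(iii), let $A$ be the union of disjoint sets $A_1,\dots,A_{2m}$ of size $b$, pairwise completely joined. Let $B=\binom{[2m]}{m}$, and join each $S\in B$ to all of $\bigcup_{i\in S}A_i$.

For (i), make $A$ a clique and $B$ independent. In a colouring with $4b$ colours, the two colours least used on $A$ occupy at most $m$ of its vertices. Some $S\in B$ then has no neighbour of either colour, so one of these two colour classes is not dominating.

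For (ii) and (iii), make $B$ a clique. A dominating set disjoint from $B$ meets more than $m$ of the sets $A_i$, so $\dom\le|B|+2b\le3b$. Making $A$ a clique gives (ii). If instead each $A_i$ is independent, then $\chi\le2m+|B|\le4^m$, and any independent triple contains two vertices with the same neighbourhood. The root and the leaves of a $(2,1)$-bush have three distinct neighbourhoods, so (iii) follows.

For (iv), take a very large number of disjoint cliques of size $b$, and for every $m$ of them add a vertex adjacent to exactly their union. Every edge either joins two vertices with the same closed neighbourhood, or has an end whose neighbourhood has independence number $m$. So it is not the central edge of such a double star. In a colouring with $b+2$ colours, some $m$ cliques carry the same set of colours, and the closed neighbourhood of the corresponding added vertex has at most $b+1$ colours.
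\end{proof}

The next examples are built on the tree hypergraph of Pach, Tardos and T\'oth~\cite{PTT}.

\begin{prop}\label{prop:tree}
For every $m\ge2$ there are graphs $G_m$ and $G'_m$, of minimum degree at least $m$ and domatic number at most $3$, such that
\begin{enumerate}
\item every thick induced subgraph of $G_m$ is a tree of diameter at most $4$;
\item $G'_m$ is bipartite, and each of its induced trees with no vertex of degree $2$ has diameter at most $6$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the nodes of the complete $m$-ary tree of depth $m$, without its edges. For every non-leaf node $u$, add a vertex $s_u$ adjacent to the children of $u$. This gives a star forest $\Sigma$. To obtain $G_m$, join every node to all its descendants. To obtain $G'_m$, instead add, for every root-to-leaf path, $m$ \emph{path vertices} adjacent to the nodes of that path. All degrees are at least $m$.

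Suppose that either graph has a $4$-colouring with dominating colour classes, the root having colour $1$. Each $N[s_u]$ contains the colours $1$ and $2$, so some child of $u$ has one of them. Hence some root-to-leaf path uses only these two colours. The closed neighbourhood of its leaf in $G_m$, or of one of its path vertices in $G'_m$, consists of the path and one more vertex. It therefore misses a colour, a contradiction.

(i) If $w$ is a descendant of $u$, then $|N(w)\sm N[u]|=1$ in $G_m$. So in a thick induced subgraph, the vertices of degree at least $2$, if there are any, induce a connected subgraph of $\Sigma$. That subgraph is a star, and (i) follows.

(ii) Let $T$ be such a tree. Suppose that a path vertex of $T$ has neighbours $u,w$ in $T$, where $w$ is a descendant of $u$. Any other path vertex adjacent to $w$ would close a $4$-cycle, so $\deg_T(w)\le2$ and $w$ is a leaf of $T$. Thus a path vertex has at most one non-leaf neighbour in $T$. If $T$ contained a path $y_0\dots y_7$, then $y_2y_3y_4y_5$ would be a path in the star forest $\Sigma$, which is impossible.
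\end{proof}

\section{Peeling off a partial dominating set}\label{sec:peel}

Smorodinsky and Yuditsky~\cite{SY}, and in general form Keszegh and P\'alv\"olgyi~\cite{KP}, construct polychromatic colourings by repeatedly removing a hitting set that meets every edge in few vertices. We adapt this idea by allowing some vertices to remain undominated, at a price.

Let $U,W\subseteq V(G)$ and $K>0$. A \emph{cost} is a monotone subadditive function $\tau$ on the subsets of $U$, with $\tau(\emptyset)=0$. A set $X\subseteq W$ is \emph{optimal} if it minimises
\[2K|X|+\tau(U\sm N(X))\]
among the subsets of $W$. For $x\in Y$, let $P_Y(x)=\{u\in U: N(u)\cap Y=\{x\}\}$. For fixed $Y$ these sets are pairwise disjoint.

Two of our costs are of the following type. Some subsets of $W$ are declared \emph{admissible} and given positive weights, so that $N(u)$ contains an admissible set for each $u\in U$. A \emph{cover} of $S\subseteq U$ is a family of admissible sets such that $N(u)$ contains one of them for each $u\in S$. The \emph{covering cost} of $S$ is the least total weight of a cover.

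\begin{lemma}\label{lem:peel}
Let $X$ be optimal and let $R=U\sm N(X)$.
\begin{enumerate}
\item Every $y\in W$ satisfies $\tau(R)-\tau(R\sm N(y))\le2K$. If $\tau$ is a covering cost, then in a cheapest cover of $R$ the members containing $y$ have total weight at most $2K$.
\item For every vertex $v$ and every $B\subseteq U$, there is $Y\subseteq N(v)\cap X$ with $|Y|\ge|N(v)\cap X|-\tau(B)/K$ such that $\tau(P_Y(x)\sm B)\ge K$ for all $x\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compare $X$ with $X\cup\{y\}$. For the second assertion, note that the members avoiding $y$ form a cover of $R\sm N(y)$.

(ii) Let $X'=N(v)\cap X$ and $U'=(U\cap N(X'))\sm B$. Choose $Y\subseteq X'$ minimising $K|Y|+\tau(U'\sm N(Y))$. Comparison with $Y\sm\{x\}$ and subadditivity give $\tau(P_Y(x)\sm B)\ge K$. Comparison with $X'$ gives $\tau(U'\sm N(Y))\le K(|X'|-|Y|)$. The vertices of $U$ with no neighbour in $(X\sm X')\cup Y$ lie in $R\cup B\cup(U'\sm N(Y))$. So the optimality of $X$ yields
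\[2K(|X'|-|Y|)\le\tau(B)+K(|X'|-|Y|).\qedhere\]
\end{proof}

By \emph{peeling for $q$ rounds from $W_1$} we mean the following. For $i=1,\dots,q$, choose an optimal $X_i\subseteq W_i$, for a cost that may depend on $W_i$, and put $W_{i+1}=W_i\sm X_i$ and $R_i=U\sm N(X_i)$. It then suffices to find disjoint sets $Y_i\subseteq W_{q+1}$ with $R_i\subseteq N(Y_i)$: the $q$ sets $X_i\cup Y_i$ are disjoint, and each totally dominates $U$.

\section{Forbidding bushes}\label{sec:bush}

Here the cost is the Caro--Wei weight $\mu(S)=\sum_{u\in S}\mu(u)$, where $\mu(u)=1/(\deg(u)+1)$.

\begin{lemma}\label{lem:indep}
If $P_1,\dots,P_r$ are disjoint vertex sets with $\mu(P_i)\ge8r^2t$, then some independent set has $t$ vertices in each $P_i$.
\end{lemma}

\begin{proof}
Put $K=8r^2t$. Shrink the sets so that $K\le\mu(P_i)\le2K$, and let $P$ be their union. Since $2\mu(u)\mu(w)\le\mu(u)^2+\mu(w)^2$, we have
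\[\sum_{u\in P}\mu(u)\,\mu(N[u]\cap P)\le\sum_{u\in P}|N[u]|\,\mu(u)^2=\mu(P)\le2rK.\]
So the vertices $u\in P$ with $\mu(N[u]\cap P)>4r$ have total weight at most $K/2$. Discard them, and choose the $rt$ required vertices greedily. At each step the closed neighbourhoods of the earlier choices have weight less than $4r\cdot rt=K/2$ in $P$, so every $P_i$ still has an available vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bush}]
Let $K=8r^2t$ and $D=4D_0K\delta$, with $D_0$ from Lemma~\ref{lem:colour}. Since $\log r=o(r)$, we can choose $C\ge0$, depending only on $\eps$, such that
\[r+(1+\eps)\log D\le(1+\eps)(r+\log(t\delta)+C).\]
Let $q$ be the claimed bound, which we may assume is positive, and let $m=\delta-rq$. Then $m\ge(1+\eps)q\log D$.

Peel for $q$ rounds from $V(G)$, with $U=V(G)$ and $\tau=\mu$. For a vertex $v$, apply Lemma~\ref{lem:peel}(ii) to $X_i$ with $B=N[v]$. If $Y$ contained $r$ vertices $x_1,\dots,x_r$, then Lemma~\ref{lem:indep} applied to the sets $P_Y(x_j)\sm N[v]$ would supply the leaves of an $(r,t)$-bush rooted at $v$. Hence
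\[|N(v)\cap X_i|\le r-1+\frac{\mu(N[v])}{K}\le r-1+\frac{\deg(v)+1}{\delta+1}\le\frac{r\deg(v)}{\delta}.\]
So every vertex $v$ keeps at least $m\deg(v)/\delta$ neighbours in $W=W_{q+1}$.

Fix $i$, and let each $u\in R_i$ spread $m$ units of flow evenly over $N(u)\cap W$. Each of these neighbours receives at most $\delta/\deg(u)\le\min\{1,(\delta+1)\mu(u)\}$ from $u$. By Lemma~\ref{lem:peel}(i), each $y\in W$ has $\mu(R_i\cap N(y))\le2K$, so it receives at most $2K(\delta+1)$ in total. By the integrality of flows, there are $m$-sets $A_{u,i}\subseteq N(u)\cap W$, for $u\in R_i$, forming a family $\cA_i$ of degree at most $2K(\delta+1)\le D$. Lemma~\ref{lem:colour} now gives the sets $Y_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}(i)]
Consider an $(s+3,h)$-bush with root $v$, children $x_1,\dots,x_{s+3}$ and corresponding sets of leaves $L_1,\dots,L_{s+3}$. If two children are adjacent, say $x_1$ and $x_2$, then $\{x_1,x_2\}\cup L_1\cup L_2\cup L_3$ contains an induced $H$. Otherwise $\{v,x_1,\dots,x_{s+2}\}\cup L_1\cup L_{s+3}$ does. So both lower bounds follow from Theorem~\ref{thm:bush} and $\dom\ge1$.

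For the upper bound it suffices to show that $f_H(\delta)=O(1+\delta/(1+z))$ for each $z\in\{\log h,\log\delta,s\}$. The hypotheses give $\alpha(H)\ge\max\{3,h/2\}$. For bounded $z$, use $K_{\delta+1}$. For large $z$, use Proposition~\ref{prop:blowup} with $b=\ceil{\delta/m}$. In the three cases we take, respectively, part (i) with $m$ maximal such that $4^m<h/2$, part (ii) with $m=\floor{\frac12\log_4\delta}$, and part (iv) with $m=s-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Suppose that the tree and the thorny clique have at most $h$ vertices each. In a $(4^h,h)$-bush, Ramsey's theorem gives $h$ children of the root that form an independent set or a clique. So the bush contains one of the two graphs as an induced subgraph, and Theorem~\ref{thm:bush} applies.

Now let $\cF$ consist of thick graphs. If it has no tree of diameter at most $4$, then the graphs $G_m$ of Proposition~\ref{prop:tree} are $\cF$-free. In a split graph, no edge meeting the independent side is heavy, so a thick split graph is a thorny clique. If $\cF$ has no thorny clique, the graphs of Proposition~\ref{prop:blowup}(i) with $b=1$ are therefore $\cF$-free.
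\end{proof}

\section{Bushes and the chromatic number}\label{sec:chi}

To prove Theorem~\ref{thm:chi}, we split $V(G)$ into parts in which the relevant degrees are polynomial in $\chi(G)$, and then peel inside each part.

\subsection{Narrow families}

A family of sets is \emph{$\ell$-narrow} if it has no $\ell$ members each of which has $\ell$ elements lying in none of the other $\ell-1$. It is \emph{locally $\ell$-narrow} if the members containing any given element form an $\ell$-narrow family. Both properties pass to the traces on a set. Both imply VC-dimension at most $\ell^2$: a shattered set of size $\ell^2+1$ provides $\ell$ traces consisting of a common element and disjoint $\ell$-sets.

\begin{lemma}\label{lem:kernel}
Let $\cE$ be an $\ell$-narrow family of sets of size at most $\Delta$, where $\Delta\ge1$. Then there is a set $Z$ with $|Z|\le2\ell^2\Delta$ such that $|E\sm Z|<\ell$ for all $E\in\cE$.
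\end{lemma}

\begin{proof}
Let $Z$ be the union of a maximal collection of disjoint $\ell$-sets $T_1,\dots,T_n$, each $T_i$ lying in some $E_i\in\cE$. Join distinct indices $i,j$ when $E_i$ meets $T_j$. This graph has at most $(\Delta-1)n$ edges and, by narrowness, no independent set of size $\ell$. Tur\'an's bound gives $n\le2\ell\Delta$.
\end{proof}

The next proof uses repeated halving with the LLL, a technique found for example in~\cite{Alon,BPRS}.

\begin{lemma}\label{lem:split}
For every $\ell$ there is $M_0$ with the following property. Let $\cE$ be a locally $\ell$-narrow family of subsets of a finite set $V$, each of size at most $2^jM$, where $j\ge0$ is an integer and $M\ge M_0$ is real. Then $V$ has a partition into $2^j$ parts such that, for every part $W$ and every $E\in\cE$,
\[\bigl||E\cap W|-2^{-j}|E|\bigr|\le30M^{2/3}.\]
\end{lemma}

\begin{proof}
We first show that if all members have size at most $\Delta$, with $\Delta$ large, then some bipartition halves each of them with error at most $2\Delta^{2/3}$. Let $\cM\subseteq\cE$ be maximal with pairwise symmetric differences of size at least $2\ell$. The members of $\cM$ containing a given element have distinct traces on the set $Z$ that Lemma~\ref{lem:kernel} provides for them. Hence $\cM$ has degree at most $(2\ell^2\Delta+1)^{\ell^2}$. In a uniformly random bipartition, a member has error above $\Delta^{2/3}$ with probability at most $2e^{-2\Delta^{1/3}}$. The LLL avoids this for all members of $\cM$. By maximality, every member of $\cE$ then has error at most $\Delta^{2/3}+\ell\le2\Delta^{2/3}$.

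We now use induction on $j$, the case $j=0$ being trivial. Take the partition for $j-1$ and $2M$. The traces on each part have size at most $4M$, so we can halve each part as above. The total error is at most $15(2M)^{2/3}+2(4M)^{2/3}\le30M^{2/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chi}}

Let $k=\max\{r,t\}$, so that $G$ has no $(k,k)$-bush. All constants below depend only on $k$. Let $I_1,\dots,I_\chi$ be the classes of a proper colouring with $\chi=\chi(G)\ge2$ colours. By Theorem~\ref{thm:bush}, we may assume that $\delta$ exceeds a large constant power of $\chi$.

The absence of a bush rooted at $v$ implies that, for each $a\in[\chi]$,
\begin{equation}\label{eq:narrow}
\{(N(u)\cap I_a)\sm N[v] : u\in N(v)\}\quad\text{is $k$-narrow.}
\end{equation}
Call the sets $N(u)\cap I_a$ the \emph{pieces} of $u$. Taking $v\in I_a$ in~\eqref{eq:narrow} shows that the family of all pieces is locally $k$-narrow. A vertex is \emph{big} if it has a piece of size at least $\delta$, and \emph{small} otherwise.

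\paragraph{Shrinking the large pieces}
Scan the pieces of size at least $\delta$ by non-decreasing size. Select a piece if it contains fewer than $|Q|/(2k)$ elements of every previously selected piece $Q$. Among any $k$ selected pieces, each has at least $\delta/2\ge k$ elements outside the others. So the selected pieces form a family of degree less than $k$. Every big vertex $u$ has a piece containing at least $|Q_u|/(2k)$ elements of some selected piece $Q_u$.

From each selected $Q$, repeatedly remove a $1/(4k)$-net, for the family of pieces, in what remains of $Q$. These nets have size at most some constant $b$. Stop after $\floor{\delta/(4kb)}$ nets, and let $Q'$ be their union. Then $|Q'|\le\delta/(4k)\le|Q|/(4k)$, so a piece with at least $|Q|/(2k)$ elements in $Q$ meets all the nets. Hence $E_u=N(u)\cap Q'_u$ has size at least $c_1\delta$ for every big $u$, where $c_1>0$ is a constant.

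\paragraph{Splitting}
Let $\cE$ consist of the pieces of small vertices and the traces of all pieces on the sets $Q'$. In particular, $\cE$ contains each $Q'$ and each $E_u$. Its members have size at most $\delta$, and those containing a given element form a union of at most $k$ families that are $k$-narrow. By the pigeonhole principle, $\cE$ is locally $k^2$-narrow.

Choose $j\ge1$ such that $M=\delta/2^j$ lies in $[C_1\chi^3,2C_1\chi^3)$, where $C_1$ is a large constant. In each part $W$ given by Lemma~\ref{lem:split}, for all small $v$, big $u$ and selected $Q$, we have
\[M/2\le|N(v)\cap W|\le2\chi M,\qquad |E_u\cap W|\ge c_1M/2,\qquad |Q'\cap W|\le2M.\]
Let $q=\floor{c_2M/\log M}$, where $c_2>0$ is small and is fixed before $C_1$, so that $q\ge1$. We show that each part contains $q$ disjoint sets totally dominating the big vertices, and likewise $q$ disjoint sets totally dominating the small vertices. Pairing up the parts then gives $\dom(G)\ge2^{j-1}q=\Omega(\delta/\log\chi)$.

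\paragraph{Big vertices}
The distinct sets $E_u\cap W$ are traces of pieces on the sets $Q'\cap W$, so they form a family of degree at most $k(2M+1)^{k^2}$. Apply Lemma~\ref{lem:colour} with every $\cA_i$ equal to this family.

\paragraph{Small vertices}
Let $U$ be the set of small vertices. We peel for $q$ rounds from $W$ with a covering cost $\tau$ and a value $K$ fixed below. In round $i$, the admissible sets are the subsets of size at least $M/4$ of the sets $N(u)\cap W_i$, $u\in U$, each with weight $1$. We show by induction that every $v\in U$ has fewer than $k$ neighbours in each $X_i$. As $kq\le M/8$, every $u\in U$ then has at least $3M/8$ neighbours in the current set $W_i$.

Fix $v\in U$. For each $a$, apply Lemma~\ref{lem:kernel} to the traces on $W_i$ of the sets in~\eqref{eq:narrow} with $u\in U$. Let $Z$ be the union of the $\chi$ resulting sets and $N[v]\cap W_i$. Then $|Z|=O(\chi^2M)$, and each $u\in N[v]\cap U$ has at least $3M/8-k\chi\ge M/4$ neighbours in $Z$.

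The neighbourhoods of the vertices in one colour class cannot shatter a set $\{x_1,\dots,x_k,y_1,\dots,y_k\}$, since the traces $\{x_1,\dots,x_k\}$ and $\{x_a,y_{a'}\}$, for $a,a'\in[k]$, would give the root and the leaves of a bush. So neighbourhoods have at most $\chi(|Z|+1)^{2k}$ traces on $Z$. Hence there is $D=M^{O(1)}$, independent of $i$, with
\[\tau(N[v]\cap U)\le D\qquad\text{for all }v\in U.\]

Take $K=(k^2+1)D$, and suppose that $Y=N(v)\cap X_i$ contains $k$ vertices $x_1,\dots,x_k$. Lemma~\ref{lem:peel}(ii) with $B=\emptyset$ gives $\tau(P_Y(x_a))>k^2D$ for each $a$. By subadditivity we can choose $k$ vertices from each $P_Y(x_a)$, one at a time, outside the closed neighbourhoods of $v$ and of the earlier choices. They are the leaves of a $(k,k)$-bush, a contradiction. This completes the induction.

A cheapest cover of $R_i$ has degree at most $2K$ by Lemma~\ref{lem:peel}(i). Each of its members lies in the neighbourhood of a small vertex, so it keeps at least $M/4-kq\ge M/8$ elements in $W_{q+1}$. Lemma~\ref{lem:colour} gives the sets $Y_i$, and Theorem~\ref{thm:chi} follows.\qed

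\begin{proof}[Proof of Corollaries~\ref{cor:single}(ii) and~\ref{cor:six}(i)]
We saw in Section~\ref{sec:bush} that both classes exclude bushes of some fixed size; note that $K_{p+1}$ is a thorny clique. By Theorem~\ref{thm:chi}, it remains to bound $\chi$.

Scott, Seymour and Spirkl~\cite{SSS} proved that $\chi$ is bounded by a polynomial in $\omega$ when a fixed induced double star is excluded. Adding an isolated vertex to the excluded graph multiplies such a bound by at most $\omega$, because the sets $V(G)\sm N(x)$, for $x$ in a maximum clique, cover $V(G)$. Hence $\log\chi=O(\log\omega)$ in Corollary~\ref{cor:single}(ii). Kierstead and Penrice~\cite{KiP} proved that $\chi$ is bounded by a function of $\omega$ when a fixed induced tree of radius at most $2$ is excluded. This gives Corollary~\ref{cor:six}(i).
\end{proof}

\section{Forbidding thickets}\label{sec:thicket}

We now prove Theorem~\ref{thm:thicket}. All constants depend only on $k$ and $p$, and we may assume that $\delta$ is large. Set
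\[d=k+k^3,\qquad\eps=\frac1{8k^2},\qquad\eta=\frac{\eps}{4p},\qquad q=\floor{\frac{c_0\delta}{\log\delta}},\]
where $c_0>0$ is a small constant. Assign each vertex to a part containing at least a $1/p$ fraction of its neighbours. Fix a part $I$, and let $U$ be the set of vertices assigned to it. It suffices to find $q$ disjoint subsets of $I$ that totally dominate $U$, and then take unions over the parts.

If $J$ is an independent set, then the sets $N(u)\cap I$, $u\in J$, have VC-dimension less than $d$. Indeed, a shattered $d$-set is disjoint from $J$. It could therefore serve as the set of odd vertices of a $k$-thicket whose other vertices are chosen in $J$.

\subsection{One round of peeling}

Let $W\subseteq I$, write $E_u=N(u)\cap W$, and assume that
\begin{equation}\label{eq:ample}
|E_u|\ge\deg(u)/(2p)\qquad\text{for all }u\in U.
\end{equation}
A set $A$ is admissible if $A\subseteq E_f$ and $|A|\ge\eta\deg(f)$ for some $f\in U$. Its weight is $|A|^{-d-1}$. Each $E_u$ is admissible, so this defines a covering cost $\tau$.

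Let $f\in U$ and $F\subseteq E_f$ with $|F|\ge|E_f|/2$, so that $|F|\ge\deg(f)/(4p)$. The \emph{shadow} of $(f,F)$ is the set of $u\in U$ such that
\[\text{(a) }\ |N(u)\cap F|\ge\eps|F|,\qquad\text{or}\qquad\text{(b) }\ u\in N(f)\text{ and }|E_u|\ge|F|.\]
It contains $f$ itself.

\begin{claim}\label{cl:shadow}
Every shadow has cost at most a constant $C_1$.
\end{claim}

\begin{proofclaim}
Cover each vertex $u$ satisfying (b) by $E_u$. This costs at most $\deg(f)|F|^{-d-1}\le4p$.

Scan the vertices satisfying (a) by non-decreasing degree. Mark a vertex if it is adjacent to no marked vertex and its neighbourhood in $F$ differs from those of all marked vertices. The marked vertices are independent, so there are at most $(|F|+1)^d$ of them. For each marked $u$, take the admissible set $N(u)\cap F$, and the sets $E_w$ for all $w\in N(u)\cap U$ with $\deg(w)\ge\deg(u)$. Together these sets cover all vertices satisfying (a). Since $\deg(u)\ge\eps|F|$, the sets taken for $u$ have weight at most
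\[(\eps|F|)^{-d-1}+\deg(u)\left(\frac{2p}{\deg(u)}\right)^{d+1}=O(|F|^{-d}).\]
The total weight is therefore bounded.
\end{proofclaim}

We use the following selection rule twice. Suppose that each vertex $u$ of some subset of $U$ is given a set $F_u\subseteq E_u$ with $|F_u|\ge|E_u|/2$. Scan these vertices by non-decreasing $|F_u|$. A vertex is \emph{eligible} if it lies in the shadow of $(f,F_f)$ for no previously selected $f$. If only eligible vertices are selected, then the selected set $J$ is independent by (b), and by (a) it satisfies
\begin{equation}\label{eq:scatter}
|F_f\cap F_g|<\eps\min\{|F_f|,|F_g|\}\qquad\text{for distinct }f,g\in J.
\end{equation}
In particular, each of these sets has at least $k$ elements outside the union of any $k^2$ others.

For $v\in U$, let $B_v$ be the set of $u\in U$ such that $u\in N[v]$ or $|E_u\cap N(v)|\ge|E_u|/2$.

\begin{claim}\label{cl:B}
There is a constant $C_2$ such that $\tau(B_v)\le C_2\deg(v)/\delta$.
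\end{claim}

\begin{proofclaim}
The set $N[v]\cap U$ costs at most $(\deg(v)+1)(2p/\delta)^{d+1}$. Scan the other vertices of $B_v$ with $F_u=E_u\cap N(v)$, selecting every eligible vertex. They all lie in the shadows of the selected set $J$, so they cost at most $C_1|J|$.

Call an element \emph{crowded} if it lies in $F_g$ for more than $k$ vertices $g\in J$. Suppose that at least half the elements of some $F_f$, $f\in J$, are crowded. For each crowded $x\in F_f$, fix a set $J_x$ of $k$ vertices $g\in J\sm\{f\}$ with $x\in F_g$. In an auxiliary graph, join $x$ to every other crowded element of $F_f$ that lies in $\bigcup_{g\in J_x}F_g$. By~\eqref{eq:scatter}, each $x$ creates at most $k\eps|F_f|$ edges. Tur\'an's bound gives an independent set of size at least
\[\frac{|F_f|/2}{2k\eps|F_f|+1}\ge k.\]
Let $x_1,\dots,x_k$ belong to it. In $G$, each vertex of $J_{x_i}$ is adjacent to $x_i$ and to no other $x_j$. For each of the $k^2$ vertices $g\in\bigcup_iJ_{x_i}$, choose $k$ elements of $F_g$ outside $F_f$ and outside the sets of the other $k^2-1$ vertices. Within $W\cap N(v)$, the neighbourhood of any $g\in J$ is exactly $F_g$. As $J$ is independent, we have built a $k$-thicket rooted at $f$ with its odd vertices in $I$, a contradiction.

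Counting the incidences of uncrowded elements now gives $\sum_{f\in J}|F_f|/2\le k\deg(v)$. Since $|F_f|\ge\delta/(4p)$, we obtain $|J|\le8pk\deg(v)/\delta$.
\end{proofclaim}

\begin{claim}\label{cl:shallow}
Let $K=k^2C_1+1$. There is a constant $C_3$ such that every optimal $X\subseteq W$ satisfies $|N(v)\cap X|\le C_3\deg(v)/\delta$ for all $v\in U$.
\end{claim}

\begin{proofclaim}
Apply Lemma~\ref{lem:peel}(ii) with $B=B_v$. By Claim~\ref{cl:B}, it suffices to show that $|Y|<k$. Suppose that $Y$ contains $k$ vertices $x_1,\dots,x_k$. The sets $P_i=P_Y(x_i)\sm B_v$ are disjoint, and each has cost at least $K$. For $u$ in their union, put $F_u=E_u\sm N(v)$. Then $|F_u|\ge|E_u|/2$, because $u\notin B_v$.

Scan the union, selecting each eligible $u\in P_i$ unless $k$ vertices of $P_i$ have already been selected. If fewer than $k$ vertices were selected from some $P_i$, then $P_i$ would lie in at most $k^2$ shadows and would cost less than $K$. So we select $k$ vertices from each $P_i$, and together with $v$ they form an independent set.

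For each selected $g$, choose $k$ elements of $F_g$ outside the sets of the other selected vertices. These elements lie in $W\sm N(v)$, so they are adjacent neither to $v$ nor to any other selected vertex. This gives a $k$-thicket rooted at $v$ with its odd vertices in $I$, a contradiction.
\end{proofclaim}

\subsection{Completing the colouring}

Peel for $q$ rounds from $I$, using in round $i$ the cost defined above for $W=W_i$. By Claim~\ref{cl:shallow} and induction, each $v\in U$ loses in total at most $C_3q\deg(v)/\delta\le\eta\deg(v)/2$ neighbours, so~\eqref{eq:ample} holds throughout. Let $\cA_i$ be a cheapest cover of $R_i$ in round $i$. Each $A\in\cA_i$ lies in $N(f)$ for some $f\in U$ with $|A|\ge\eta\deg(f)$, so at least half of $A$ survives in $W_{q+1}$.

Colour $W_{q+1}$ uniformly at random with the colours in $[q]$. For $A\in\cA_i$, the event that $A\cap W_{q+1}$ misses colour $i$ has probability at most $e^{-|A|/(2q)}$. Give it the LLL parameter $x_{A,i}=\delta^{-3}|A|^{-d-1}$. Writing $|A|=\lambda\delta$ with $\lambda\ge\eta$, we have, for small enough $c_0$,
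\[\log\frac1{x_{A,i}}=(d+4)\log\delta+(d+1)\log\lambda\le\frac{\lambda\log\delta}{4c_0}\le\frac{|A|}{4q}.\]
By Lemma~\ref{lem:peel}(i), the parameters of the events whose sets meet $A$ sum to at most $2Kq|A|/\delta^3$. The product of the corresponding factors $1-x$ is therefore at least $e^{-4Kq|A|/\delta^3}\ge e^{-|A|/(4q)}$. Multiplied by $x_{A,i}$, this is at least $e^{-|A|/(2q)}$, so the LLL applies. The colour classes are the required sets $Y_i$, which proves Theorem~\ref{thm:thicket}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:six}(ii) and (iii)]
A tree of diameter at most $6$ is an induced subgraph of the complete $k$-ary tree of depth $3$ for some $k$. A thicket whose odd vertices lie in an independent set is an induced tree. So (ii) is Theorem~\ref{thm:thicket} applied to the classes of a proper colouring. Part (iii) follows from Proposition~\ref{prop:tree}(ii).
\end{proof}

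\section{Open problems}\label{sec:open}

\subsection{Sharper bounds for thickets}
Graphs of independence number $2$ contain no thicket, so Theorem~\ref{thm:thicket} has the right order of magnitude. We have not obtained for thickets the two refinements that we proved for bushes.

\begin{problem}
Do graphs with no $k$-thicket have domatic number at least $(1-o(1))\delta/\log\delta$? Can the bound in Corollary~\ref{cor:six}(ii) be made linear?
\end{problem}

\subsection{Vertices of degree two}
Our characterisations do not cover all finite families. In particular, the graphs of Proposition~\ref{prop:tree} contain long induced paths, and the following case is left open.

\begin{problem}
For which trees $T$ of diameter at least $7$ with a vertex of degree $2$ is the class of $T$-free bipartite graphs DOM-bounded?
\end{problem}

\end{document}
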